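\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[The dispersive quasi-geostrophic equation]{Global solutions and the sharp range of uniform stability for the dissipative quasi-geostrophic equation with dispersive forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
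\keywords{quasi-geostrophic equation, global regularity, normal forms, interaction Morawetz estimates}
\subjclass[2020]{35Q35, 76B03}
\begin{abstract}
We study the 2D quasi-geostrophic equation with dissipation $\kappa(-\Delta)^{\alpha/2}\theta$ $(0<\alpha\leqslant1)$ and dispersive forcing $Au_2$. For every $2-\alpha\leqslant s\leqslant 2-\alpha/2$, we prove that the single scaling invariant condition $\|\theta_0\|_{\dot H^s}\leqslant c\kappa^{(2-s)/\alpha}|A|^{(s+\alpha-2)/\alpha}$ yields a unique global solution. At the endpoint it reads $\|\theta_0\|_{\dot H^{2-\alpha/2}}\leqslant c\sqrt{\kappa|A|}$. Given $|\sigma|<1$, if $c$ is small enough, the solution map is Lipschitz continuous in $\dot H^\sigma$ uniformly in time, $\kappa$ and $A$. We also show that this stability statement is false for $2-\alpha/2<s\leqslant2$.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
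\begin{equation}\label{eq}
\begin{cases}
\partial_t\theta+\kappa\Lambda^\alpha\theta+u\cdot\nabla\theta+Au_2=0 & t>0,\ x\in\R^2,\\
u=\cR^\perp\theta=(-\cR_2\theta,\cR_1\theta) & t>0,\ x\in\R^2,\\
\theta(0,x)=\theta_0(x) & x\in\R^2
\end{cases}
\end{equation}
for a real valued function $\theta$. Here $0<\alpha\leqslant1$, $\kappa>0$, $A\in\R\setminus\{0\}$, $\Lambda=(-\Delta)^{1/2}$ and $\cR_k=\partial_k\Lambda^{-1}$. The equation is preserved by the two scalings
\begin{align*}
(\theta,\kappa,A)&\mapsto(\ell^{\alpha-1}\theta(\ell^\alpha t,\ell x),\kappa,\ell^\alpha A),\\
(\theta,\kappa,A)&\mapsto(\ell\theta(\ell t,x),\ell\kappa,\ell A).
\end{align*}
The only size condition of power type in $\dot H^s(\R^2)$ which respects both of them is
\begin{equation}\label{inv}
\|\theta_0\|_{\dot H^s}\leqslant c\,\kappa^{\frac{2-s}{\alpha}}|A|^{\frac{s+\alpha-2}{\alpha}}.
\end{equation}
The larger $s$ is, the more \eqref{inv} relies on the dispersion rather than on the dissipation. Our aim is to determine the range of $s$ in which \eqref{inv} gives global and uniformly stable solutions.

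We begin with a review of earlier work. For $A=0$, Miura \cite{Miura} obtained global solutions for data in $H^{2-\alpha}$ satisfying $\|\theta_0\|_{\dot H^{2-\alpha}}\leqslant c\kappa$, which is the case $s=2-\alpha$ of \eqref{inv}. For $\kappa=0$ and $A=1$, Elgindi--Widmayer \cite{EW} showed that smooth localized data of size $\epsilon$ have lifespan at least $c\epsilon^{-4/3}$. Jurja--Ko \cite{JK} removed the localization, and Jurja--Widmayer \cite{JW} reached the time $c\epsilon^{-2}$ for very regular localized data.

We turn to the case where both effects are present. For $\alpha=1$, Kiselev--Nazarov \cite{KN} proved global regularity for all smooth periodic data. For $0<\alpha<1$ and $\theta_0\in H^{2-\alpha}(\R^2)$, Cannone--Miao--Xue \cite{CMX} constructed a unique solution in the class
\begin{equation}\label{class}
\theta\in C([0,\infty);H^{2-\alpha}(\R^2))\cap L^2(0,\infty;\dot H^{2-\frac\alpha2}(\R^2))
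\end{equation}
when $A$ exceeds a number depending on the profile of $\theta_0$. Wan--Chen \cite{WC} treated the small viscosity $\kappa=A^{-\vartheta}$ with $\vartheta<1/3$, for data in $H^4$ satisfying an additional Besov condition. The closest result to ours is due to Fujii \cite[Theorem 1.1]{Fujii}. For $s$ in a subinterval of $(2-\alpha,\,2-\alpha+\alpha^2/8)$, he obtained a global solution under \eqref{inv} and the two further conditions
\begin{equation}\label{extra}
\begin{split}
\|\theta_0\|_{\dot H^s}&\leqslant c\,\kappa^{\frac{2-s}{\alpha}}\left(\kappa|A|^{s+\alpha-2}\right)^{\frac{s+\alpha-2}{\alpha(s+\alpha-1)}},\\
\|\theta_0\|_{\dot H^{s-1}}&\leqslant c\,\kappa^{\frac{2-s}{\alpha}}|A|^{\frac{s+\alpha-2}{\alpha}}.
\end{split}
\end{equation}
For fixed $\kappa$, the size of the data allowed by \eqref{extra} grows more slowly than $|A|^{\alpha^3/64}$.

We remove both conditions in \eqref{extra} and reach $s=2-\alpha/2$, where the allowed size is $|A|^{1/2}$. Let $\Delta_\lambda$ $(\lambda\in2^{\mathbb Z})$ be the Littlewood--Paley projection to $|\xi|\sim\lambda$, and put
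\[
\|f\|_{E^\sigma}^2:=\sum_\lambda\lambda^{2\sigma}\left(\|\Delta_\lambda f\|^2_{L^\infty(0,\infty;L^2)}+\kappa\lambda^\alpha\|\Delta_\lambda f\|^2_{L^2(0,\infty;L^2)}\right).
\]
The main result is the following.

\begin{thm}\label{T1}
Let $0<\alpha\leqslant1$ and $1-\alpha/2<\beta<1$. There exists $c_0=c_0(\alpha,\beta)>0$ with the following property. If $\kappa>0$, $A\neq0$ and $\theta_0\in H^{2-\alpha}(\R^2)$ satisfy
\begin{equation}\label{dyad}
\lambda^2\|\Delta_\lambda\theta_0\|_{L^2}\leqslant c_0\sqrt{\kappa\lambda^\alpha(|A|+\kappa\lambda^\alpha)}\qquad\text{for all }\lambda\in2^{\mathbb Z},
\end{equation}
then \eqref{eq} has a unique global solution in the class \eqref{class}. If $\widetilde\theta$ is the solution for another such datum $\widetilde\theta_0$ and $|\sigma|<\beta$, then
\begin{equation}\label{lip}
\|\theta\|_{E^{1+\sigma}}\leqslant C\|\theta_0\|_{\dot H^{1+\sigma}},\qquad
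\|\theta-\widetilde\theta\|_{E^\sigma}\leqslant C\|\theta_0-\widetilde\theta_0\|_{\dot H^\sigma}
\end{equation}
whenever the right hand sides are finite, with $C=C(\alpha,\beta,\sigma)$.

In particular, these conclusions hold if
\[
2-\alpha\leqslant s\leqslant2-\frac\alpha2
\]
and $\theta_0\in H^s(\R^2)$ satisfies \eqref{inv} with a small $c=c(\alpha,\beta)>0$. In this case $\theta\in C([0,\infty);H^s(\R^2))$.
\end{thm}

\begin{rem}
(i) Taking $s=2-\alpha/2$, we obtain a global solution as soon as
\[
|A|\geqslant C\kappa^{-1}\|\theta_0\|_{\dot H^{2-\alpha/2}}^2.
\]
No norm of lower order enters this condition.

(ii) For the indices of \cite{Fujii}, where $\alpha/r=s-1-2/p+\alpha$, the class \eqref{class} is contained in $L^r(0,\infty;\dot H^{2-\alpha+\alpha/r})\subset L^r(0,\infty;\dot B^s_{p,2})$. Hence our solution belongs to the class used there.
\end{rem}

The second result shows that the range of $s$ in Theorem \ref{T1} cannot be enlarged.

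\begin{thm}\label{T2}
Let $0<\alpha\leqslant1$, $\kappa>0$, $A\neq0$ and
\[
2-\frac\alpha2<s\leqslant2,\qquad \frac34+\frac{2-s}{2\alpha}<\sigma<1.
\]
For any $c,L>0$, there exist $T>0$ and $\theta_0,\widetilde\theta_0\in\mathscr S(\R^2)$ satisfying \eqref{inv} such that the corresponding smooth solutions exist on $[0,T]$ and
\[
\|\theta(T)-\widetilde\theta(T)\|_{\dot H^\sigma}>L\|\theta_0-\widetilde\theta_0\|_{\dot H^\sigma}.
\]
\end{thm}

\begin{rem}
The interval for $\sigma$ is not empty. Thus, for $2-\alpha\leqslant s\leqslant2$, the statement ``for each $\sigma\in[0,1)$ there is $c>0$ such that \eqref{inv} implies global existence and \eqref{lip}'' is true if and only if $s\leqslant2-\alpha/2$. Theorem \ref{T2} concerns stability and not blow-up. We do not decide whether global existence by itself persists for $s>2-\alpha/2$.
\end{rem}

Let us explain the ideas of the proof. The arguments in \cite{CMX,Fujii} compare $\theta$ with a linear solution and apply Strichartz estimates. There the transport by low frequencies is treated as a perturbation, which is the source of \eqref{extra}. Moreover, even for the linear flow, the $L^4_tL^\infty_x$ Strichartz estimate controls $\nabla u$ in $L^1_tL^\infty_x$ only up to $s=2-3\alpha/4$. We use no Strichartz estimate, and we keep the transport term in the principal part of the equation.

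The starting point is that every interaction of three waves is either nonresonant or contains two waves with different group velocities. Interactions of the first kind are removed by a normal form. Those of the second kind are controlled by a bilinear $L^2_{t,x}$ estimate, which we prove for the nonlinear flow by a monotonicity argument. The main obstacle to this argument is the advection by waves whose frequencies are close to the $\xi_1$-axis, since their group velocity is small. These waves oscillate in time, so that they displace particles only slightly, and we build this displacement into the monotone functional. All the estimates are carried out for the linearized equation. They then apply at once to $\nabla\theta$ and to differences of solutions.

Normal forms were introduced in this context by Shatah \cite{Shatah}, and frequency envelopes by Tao \cite{Tao}. Interaction Morawetz functionals go back to \cite{CKSTT}, and their use for bilinear estimates to \cite{PV}. The scheme of combining these tools with the linearized equation for a quasilinear problem is that of Ifrim--Tataru \cite{IT}. The alternative between nonresonance and transversality appears for other dispersion relations in \cite{FT}, and a related alternative for the present one is used in \cite{JW}.

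Finally, we give two applications of Theorem \ref{T1}.

\begin{cor}\label{Cor}
Let $0<\alpha\leqslant1$, and fix $\beta$ and $c_0$ as in Theorem \ref{T1}. In each of the following cases, \eqref{eq} has a unique global solution in the class \eqref{class}.
\begin{itemize}
\item[(1)] $\theta_0\in H^{2-\alpha}$ satisfies $\lambda^{2-\alpha}\|\Delta_\lambda\theta_0\|_{L^2}\leqslant c_0\kappa$ for all $\lambda>R$, and $|A|\geqslant C\kappa^{-1}R^\alpha\|\theta_0\|^2_{\dot H^{2-\alpha}}$.
\item[(2)] $A>0$, $\kappa=A^{-\vartheta}$ with $0<\vartheta<1$, and $\theta_0\in H^{2-\alpha/2}$ satisfies $\|\theta_0\|_{\dot H^{2-\alpha/2}}\leqslant cA^{(1-\vartheta)/2}$.
\end{itemize}
\end{cor}

By (1), the threshold for $|A|$ is uniform on each subset of $H^{2-\alpha}$ which is precompact in $\dot H^{2-\alpha}$. The critical result in \cite{Fujii} requires in addition $\alpha<1$ and precompactness in $\dot H^{1-\alpha}$. Part (2) extends the range $\vartheta<1/3$ of \cite{WC}.

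Section 2 contains the geometric and bilinear lemmas. Section 3 is devoted to the linearized equation. Theorem \ref{T1} and Corollary \ref{Cor} are proved in Section 4, and Theorem \ref{T2} in Section 5.

We write $\jb x=(1+|x|^2)^{1/2}$. In Sections 2 and 3, the constants in $\lesssim$ and $\sim$ may depend on $\alpha$, $\beta$ and the number $\ep$ fixed below, but not on the frequencies, on $T$, or on the small number $\delta$. A constant called absolute depends on none of these.

\section{Preliminaries}
The letters $\lambda,\mu,\nu$ denote elements of $2^{\mathbb Z}$. We have $\Delta_\lambda=\varphi(D/\lambda)$, where $\varphi\geqslant0$ is smooth, radial, supported in $\{1/2\leqslant|\xi|\leqslant2\}$, and $\sum_\lambda\varphi(\xi/\lambda)=1$ for $\xi\ne0$. Put $k_\lambda(x):=\lambda^2\jb{\lambda x}^{-3}$. Then
\[
\|k_\lambda\|_{L^1}\sim1,\qquad\|k_\lambda\|_{L^2}\sim\lambda,\qquad k_\mu*k_\lambda\lesssim k_\mu\quad(\mu\leqslant\lambda).
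\]
We have $\cR_1=i\omega(D)$, with the dispersion relation and the group velocity
\[
\omega(\xi):=\frac{\xi_1}{|\xi|},\qquad v(\xi):=\nabla\omega(\xi)=\frac{\xi_2}{|\xi|^3}(\xi_2,-\xi_1).
\]
They satisfy
\begin{equation}\label{geo}
\xi\cdot v(\xi)=0,\qquad|\xi|^2|v(\xi)|^2+\omega(\xi)^2=1.
\end{equation}
We set $\Omega(\xi,\eta,\zeta):=\omega(\xi)-\omega(\eta)-\omega(\zeta)$.

\begin{lemm}\label{Ldich}
There is an absolute constant $c_*\in(0,1)$ such that nonzero vectors with $\xi^0=\xi^1+\xi^2$ satisfy
\[
|\Omega(\xi^0,\xi^1,\xi^2)|\geqslant c_*\qquad\text{or}\qquad\max_{j,k}|v(\xi^j)-v(\xi^k)|\geqslant\frac{c_*}{\min_j|\xi^j|}.
\]
\end{lemm}
\begin{proof}
Since $\omega$ is odd and $v$ is even, we may change the sign of $\xi^0$, so that $\sum_j\xi^j=0$ and $|\Omega|=|\sum_j\omega(\xi^j)|$. By symmetry and homogeneity, let $1=|\xi^0|\leqslant|\xi^1|\leqslant|\xi^2|$. If the lemma fails, then $\sum_j\omega(\xi^j)\to0$ and $v(\xi^j)-v(\xi^k)\to0$ along a sequence of such triples.

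If $|\xi^2|\to\infty$ along a subsequence, then $v(\xi^2)\to0$ and $\omega(\xi^1)+\omega(\xi^2)\to0$. Hence $v(\xi^0)\to0$ and $\omega(\xi^0)\to0$, contrary to \eqref{geo}. Otherwise there is a limiting triple with $\sum_j\omega(\xi^j)=0$ and a common velocity $v$. If $v=0$, each $\omega(\xi^j)$ equals $\pm1$, which is impossible. If $v\neq0$, then \eqref{geo} shows that the $\xi^j$ are collinear and of equal length. Three such vectors cannot sum to zero.
\end{proof}

Let $\ep\in2^{\mathbb Z}$ be a small absolute constant, to be fixed in the proof of Lemma \ref{Lmor}. Write $\varphi$ as a finite sum of smooth functions $0\leqslant p_i\leqslant\varphi$ supported in balls $B(\xi_i,\ep)$ with $1/2\leqslant|\xi_i|\leqslant2$. Let $\cP_\lambda$ be the set of the operators $P=p_i(D/\lambda)$, which we call \emph{patches}, and put
\[
\xi_P:=\lambda\xi_i,\qquad v_P:=v(\xi_P),\qquad D_P:=B(\xi_P,4\ep\lambda).
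\]
With $c_1:=c_*/12$, we say that $P\in\cP_\mu$ and $Q\in\cP_\lambda$ are \emph{transversal} if
\[
|v_P-v_Q|\geqslant c_1/\min\{\mu,\lambda\}.
\]
Let $\cH_\nu$ be the set of all $Q\in\cP_\nu$ with $|\omega(\xi_Q)|\geqslant1/2$.

A triple $\tau=(P,Q,Q')\in\cP_\lambda\times\cP_\mu\times\cP_\nu$ is \emph{interacting} if $D_P$ meets $D_Q+D_{Q'}$. For such a triple we always write
\[
n:=\min\{\lambda,\mu,\nu\},\qquad N:=\max\{\lambda,\mu,\nu\}.
\]
The two largest of $\lambda,\mu,\nu$ are then comparable. We call $\tau$ \emph{nonresonant} if $|\Omega|\geqslant c_*/2$ on $D_P\times D_Q\times D_{Q'}$. For small $\ep$, the following two facts hold.
\begin{itemize}
\item[(G1)] An interacting triple either is nonresonant or contains a transversal pair one of whose members has frequency $n$.
\item[(G2)] If $Q\in\cH_\nu$, then $|\omega|\geqslant1/4$ on $D_Q$. If $Q\in\cP_\nu\setminus\cH_\nu$ and $\nu\leqslant\ep\lambda$, then $Q$ is transversal to every $P\in\cP_\lambda$.
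\end{itemize}
Indeed, $\omega$ and $\lambda v$ vary by $O(\ep)$ on $D_P$. Apply Lemma \ref{Ldich} to a point of $D_P\times D_Q\times D_{Q'}$ with $\xi=\eta+\zeta$. In the second alternative, the velocity belonging to the patch of frequency $n$ differs from one of the other two by at least $c_*/(6n)$. This gives (G1). For (G2), note that $|v_Q|\geqslant\sqrt3/(4\nu)$ if $Q\notin\cH_\nu$, while $|v_P|\leqslant2/\lambda$.

The next two lemmas are used in the monotonicity argument.

\begin{lemm}\label{Lweight}
For each unit vector $e$ there is a smooth real function $a$ on $\R^2$ such that, with $W:=e\cdot\nabla a$ and an absolute constant $C$,
\begin{gather*}
|a|\leqslant C,\qquad|\nabla a|\leqslant2W,\qquad C^{-1}\jb z^{-3}\leqslant W(z)\leqslant C\jb z^{-1},\\
W(z+y)\leqslant C\jb y^3W(z).
\end{gather*}
\end{lemm}
\begin{proof}
By rotation, let $e=(1,0)$. Take a smooth, nondecreasing, nonconstant function $\chi$ with $\chi'$ supported in $[-1,1]$, and put $a_0(z):=\chi(z_1/\jb{z_2})$. On the support of $\nabla a_0$ we have $|z_1|\leqslant\jb{z_2}$. Hence $|\partial_2a_0|\leqslant\partial_1a_0\leqslant C\jb z^{-1}$. Let $a:=a_0*\jb\cdot^{-3}$. The upper bounds pass to the convolution, and the last inequality follows from $\jb{z+y}^{-3}\leqslant C\jb y^3\jb z^{-3}$. It implies $0<W(0)\leqslant C\jb z^3W(z)$.
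\end{proof}

\begin{lemm}\label{Lflux}
Let $P\in\cP_\lambda$, and let $\phi\in L^2$ have Fourier support in $D_P$. Let $w$ be a bounded real $C^1$ function such that $|\nabla w(x+y)|\leqslant\jb{\ep\lambda y}^3\widetilde W(x)$ for all $x,y$, with $\widetilde W$ bounded. Then, with an absolute constant $C$,
\[
\left|2\re\int w\,\overline\phi\,\cR_1\phi\,dx+\int(v_P\cdot\nabla w)|\phi|^2dx\right|\leqslant\frac{C\ep}{\lambda}\int\widetilde W|\phi|^2dx.
\]
\end{lemm}
\begin{proof}
Let $r(\xi)$ be the product of $\omega(\xi)-\omega(\xi_P)-v_P\cdot(\xi-\xi_P)$ and a real cutoff which equals $1$ on $D_P$ and is supported in $B(\xi_P,5\ep\lambda)$. Then $\cR_1\phi=ic\phi+v_P\cdot\nabla\phi+ir(D)\phi$ with $c\in\R$. Since $r(D)$ is self-adjoint, the left hand side equals $|\int\overline\phi\,[w,r(D)]\phi\,dx|$. The derivatives of $r$ of order $j$ are bounded by $C_j\ep^2(\ep\lambda)^{-j}$, so that the kernel of $r(D)$ is bounded by $C\ep^2(\ep\lambda)^2\jb{\ep\lambda y}^{-7}$. Moreover,
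\[
|w(x)-w(x')|\leqslant|x-x'|\jb{\ep\lambda(x-x')}^3\min\{\widetilde W(x),\widetilde W(x')\}.
\]
Now use $2|\phi(x)\phi(x')|\leqslant|\phi(x)|^2+|\phi(x')|^2$ and integrate.
\end{proof}

For an interacting triple $\tau$ and $m>0$, we say that $M(\xi,\eta,\zeta)$ is a \emph{symbol of size $m$} if it is smooth, supported in $D_P\times D_Q\times D_{Q'}$, and
\[
|\partial_\xi^{i}\partial_\eta^{j}\partial_\zeta^{l}M|\lesssim_{i,j,l}m\lambda^{-|i|}\mu^{-|j|}\nu^{-|l|}.
\]
With $K$ the inverse Fourier transform of $M$ on $\R^6$, we define
\[
B_M(g,f)(x):=\iiint K(x-z,z-y,z-y')g(y)f(y')\,dy\,dy'\,dz.
\]
This is the bilinear multiplier with symbol $M(\eta+\zeta,\eta,\zeta)$, and its Fourier support lies in $D_P$. We allow $g$ and $M$ to be vector valued. We also put
\[
\cK_\tau(g,f):=k_\lambda*\big((k_\mu*|g|)(k_\nu*|f|)\big).
\]

\begin{lemm}\label{Lbil}
Let $M$ be a symbol of size $m$.
\begin{itemize}
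\item[(1)] $|B_M(g,f)|\lesssim m\cK_\tau(g,f)$ and $\|\cK_\tau(g,f)\|_{L^2}\lesssim n\|g\|_{L^2}\|f\|_{L^2}$.
\item[(2)] Let $U_\lambda,U_\mu,U_\nu$ be bounded, smooth, divergence-free vector fields with $|U_\ell(x)-U_N(y)|\leqslant d(|x-y|+\ell^{-1})$ for $\ell=\lambda,\mu,\nu$. Then
\[
|U_\lambda\cdot\nabla B_M(g,f)-B_M(U_\mu\cdot\nabla g,f)-B_M(g,U_\nu\cdot\nabla f)|\lesssim dm\cK_\tau(g,f).
\]
\end{itemize}
\end{lemm}
\begin{proof}
Write $(\lambda_0,\lambda_1,\lambda_2)=(\lambda,\mu,\nu)$, and let $\nabla_j$ act on the variable $y_j$ of $K(y_0,y_1,y_2)$. Integration by parts gives
\begin{equation}\label{ker}
|K|+\sum_{j=0}^2(|y_j|+\lambda_j^{-1})|\nabla_jK|\lesssim m\,k_\lambda(y_0)k_\mu(y_1)k_\nu(y_2).
\end{equation}
Then (1) follows from Young's inequality, where the kernel of frequency $n$ is measured in $L^2$ and the other two in $L^1$.

For (2), we integrate by parts in $y$ and $y'$, and add the identity
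\[
\int U_N(z)\cdot\nabla_z\big[K(x-z,z-y,z-y')\big]dz=0.
\]
The expression in (2) is then obtained from $B_M(g,f)$ by replacing $K$ with
\[
(U_\lambda(x)-U_N(z))\cdot\nabla_0K+(U_N(z)-U_\mu(y))\cdot\nabla_1K+(U_N(z)-U_\nu(y'))\cdot\nabla_2K,
\]
and \eqref{ker} applies.
\end{proof}

\begin{lemm}\label{Lsum}
Let $q>0$. Suppose that $z_\nu$ $(\nu\leqslant1)$ has Fourier support in $\{|\xi|\lesssim\nu\}$, that $\|z_\nu\|_{L^\infty}\leqslant d\nu^{q-1}$, and that $Z_\lambda:=\sum_{\nu\leqslant\ep\lambda}z_\nu$ converges uniformly. Then, for $\mu\leqslant\lambda\leqslant1$,
\[
\|\nabla Z_\lambda\|_{L^\infty}\lesssim d\lambda^q,\qquad|Z_\mu(x)-Z_\lambda(y)|\lesssim d\lambda^q(|x-y|+\mu^{-1}).
\]
\end{lemm}
\begin{proof}
The first bound is Bernstein's inequality. The second follows from the first and $\|Z_\lambda-Z_\mu\|_{L^\infty}\lesssim d\mu^{-1}\sum_{\nu\leqslant\lambda}\nu^q$.
\end{proof}

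\section{Estimates for the linearized equation}
In this section $\kappa=A=1$, and $\theta\in C([0,T];H^\infty)$ is a solution of \eqref{eq}. We put $g:=\nabla\theta$ and consider
\begin{equation}\label{lin}
\partial_tf+\Lambda^\alpha f+\cR_1f+u\cdot\nabla f+\cR^\perp f\cdot g=0.
\end{equation}
Both components of $g$ solve \eqref{lin}. We abbreviate $L^p(0,T;L^q(\R^2))$ to $L^pL^q$ and define
\[
h_\lambda:=\lambda^{\alpha/2},\qquad\|f\|_\lambda:=\|f\|_{L^\infty L^2}+h_\lambda\|f\|_{L^2L^2}.
\]
A positive sequence $b=\{b_\lambda\}$ is an \emph{envelope} if $b_\mu\leqslant\max\{\lambda/\mu,\mu/\lambda\}^\beta b_\lambda$ for all $\lambda,\mu$. Since $\beta>1-\alpha/2$,
\[
b^*_\lambda:=\delta\lambda^{-1}h_\lambda(1+h_\lambda)
\]
is an envelope for each $\delta>0$.

\begin{prop}\label{P}
There exists $\delta=\delta(\alpha,\beta)\in(0,1)$ such that the following holds. Let $f\in C([0,T];H^\infty)$ solve \eqref{lin}, let $b$ be an envelope, and suppose that
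\[
\|\Delta_\lambda g(0)\|_{L^2}\leqslant\delta b^*_\lambda,\qquad\|\Delta_\lambda f(0)\|_{L^2}\leqslant\delta b_\lambda\qquad\text{for all }\lambda.
\]
Then $\|\Delta_\lambda f\|_\lambda\leqslant b_\lambda$ for all $\lambda$.
\end{prop}

Adding a small constant to $b$ and letting it tend to zero at the end, we may assume $\inf b>0$. Let $\mathscr A$ consist of the three pairs $(\partial_1\theta,b^*)$, $(\partial_2\theta,b^*)$ and $(f,b)$. From now on, $(f,b)$ and $(f',b')$ denote arbitrary members of $\mathscr A$. Since $b_\lambda$ is bounded below by a multiple of $\min\{1,\lambda^{-1}\}$ and $f\in C([0,T];H^2)$, the quantity $\sup_\lambda\|\Delta_\lambda f\|_\lambda/b_\lambda$ depends continuously on the length of the time interval. It is at most $\delta$ for length zero. It therefore suffices to assume
\begin{equation}\label{boot}
\|\Delta_\lambda f\|_\lambda\leqslant b_\lambda\qquad\text{for all }\lambda\text{ and all }(f,b)\in\mathscr A,
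\end{equation}
and to deduce the same bounds with $b_\lambda/2$. We assume \eqref{boot} in the rest of this section.

We introduce
\[
U_\lambda:=\sum_{\nu\leqslant\ep\lambda}\Delta_\nu u,\qquad\cL_\lambda:=\partial_t+U_\lambda\cdot\nabla+\cR_1.
\]
For $\nu\leqslant1$, we have $\|\Delta_\nu u\|_{L^\infty}\lesssim\|\Delta_\nu g\|_{L^2}\lesssim\delta h_\nu/\nu$. Hence Lemma \ref{Lsum} gives, for $\mu\leqslant\lambda\leqslant1$,
\begin{equation}\label{U}
\|\nabla U_\lambda\|_{L^\infty}\lesssim\delta h_\lambda,\qquad|U_\mu(x)-U_\lambda(y)|\lesssim\delta h_\lambda(|x-y|+\mu^{-1}).
\end{equation}

Our bilinear quantity is
\[
\cI_\mu(\phi,\psi):=\left(\int_0^T\!\!\iint\jb{\mu(x-y)}^{-3}|\phi(t,x)|^2|\psi(t,y)|^2\,dx\,dy\,dt\right)^{1/2}.
\]
It is symmetric, it is a seminorm in each argument, and
\begin{equation}\label{triv}
\cI_\mu(\phi,\psi)\leqslant\|\phi\|_{L^2L^2}\|\psi\|_{L^\infty L^2}.
\end{equation}
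For $\mu\leqslant\lambda$, the inequalities $(k_\mu*|\phi|)^2\lesssim k_\mu*|\phi|^2$ and $k_\mu*k_\lambda\lesssim k_\mu$ give
\begin{equation}\label{prod}
\|(k_\mu*|\phi|)\psi\|_{L^2L^2}+\|(k_\mu*|\phi|)(k_\lambda*|\psi|)\|_{L^2L^2}\lesssim\mu\,\cI_\mu(\phi,\psi).
\end{equation}
Let $\Gamma\geqslant1$ be the least number such that
\begin{equation}\label{Gam}
\cI_\mu(Pf,Qf')\leqslant\Gamma b_\mu b'_\lambda
\end{equation}
for all $(f,b),(f',b')\in\mathscr A$ and all transversal $P\in\cP_\mu$, $Q\in\cP_\lambda$ with $\mu\leqslant\lambda\leqslant1$. By \eqref{boot} and \eqref{triv}, $\Gamma\leqslant1+\sqrt T$ is finite. We shall prove that $\Gamma\lesssim1$.

\begin{lemm}\label{Ldec}
For $P\in\cP_\lambda$, we have
\[
(\cL_\lambda+\Lambda^\alpha)Pf=\sum_\tau F_\tau,\qquad F_\tau=B_{M_\tau}(Qg,Q'f),
\]
where $\tau=(P,Q,Q')$ runs over the interacting triples with first entry $P$, and $M_\tau$ is a symbol of size $m_\tau:=\min\{1,\lambda/\mu\}$.
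\end{lemm}
\begin{proof}
By \eqref{lin}, the left hand side equals
\[
[U_\lambda\cdot\nabla,P]f-P\nabla\cdot\big((u-U_\lambda)f\big)-P(\cR^\perp f\cdot g).
\]
We decompose $\theta=\sum Q\theta$ and $f=\sum Q'f$. Since $\widehat\theta(\eta)=-i|\eta|^{-2}\eta\cdot\widehat g(\eta)$, both $Q\theta$ and $Qu$ are obtained from $Qg$ by multipliers of size $\mu^{-1}$. Let $p$ be the symbol of $P$.

The first term occurs for $\mu\leqslant\ep\lambda$. Its Fourier support lies in $B(\xi_P,3\ep\lambda)$, and $\nu\sim\lambda$. As an operator on $(Qu,Q'f)$ it has the symbol
\[
i\zeta\,\big(p(\zeta)-p(\zeta+\eta)\big)=-i\zeta\int_0^1\eta\cdot\nabla p(\zeta+r\eta)\,dr,
\]
which is of size $\mu$. The second term occurs for $\mu>\ep\lambda$, and on $(Qu,Q'f)$ it has the symbol $-i\xi p(\xi)$, of size $\lambda$. The third term has a symbol of size $1$ on $(Qg,Q'f)$. When $\mu>\lambda$, we write it instead as $-P\nabla\cdot(Q\theta\,\cR^\perp Q'f)$, which gives the size $\lambda/\mu$. Finally we insert cutoffs to $D_P$, $D_Q$ and $D_{Q'}$, which do not change these operators.
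\end{proof}

To sum over $\tau$, we set
\[
\gamma_\tau:=\frac{m_\tau\,n\,b^*_\mu b_\nu}{h_N(1+h_N)}.
\]
The definition of $b^*$ and the envelope property give
\[
\gamma_\tau\lesssim\delta b_\lambda\times
\begin{cases}
(\mu/\lambda)^{\alpha/2}&\text{if }\mu\lesssim\nu\sim\lambda,\\
(\nu/\lambda)^{1-\beta}&\text{if }\nu\lesssim\mu\sim\lambda,\\
(\lambda/N)^{2-\beta}&\text{if }\lambda\lesssim\mu\sim\nu.
\end{cases}
\]
Since $\beta<1$ and $\alpha+\beta<2$, we obtain, for fixed $P$,
\begin{equation}\label{sum}
\sum_\tau(N/\lambda)^\alpha\gamma_\tau\lesssim\delta b_\lambda.
\end{equation}
Next we use Lemma \ref{Lbil} (1) and $\max\{\mu,\nu\}\sim N$. For the $L^2L^2$ norm, we put the input of higher frequency in $L^2L^2$. This yields
\begin{equation}\label{basic}
m_\tau\|\cK_\tau(G,G')\|_N\lesssim h_N(1+h_N)\gamma_\tau\quad\text{if }\|G\|_\mu\lesssim b^*_\mu,\ \|G'\|_\nu\lesssim b_\nu.
\end{equation}
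In particular, $\sum_\tau\|F_\tau\|_\lambda\lesssim\delta h_\lambda(1+h_\lambda)b_\lambda$, and hence
\begin{equation}\label{crude}
\|\cL_\lambda Pf\|_\lambda\lesssim h_\lambda b_\lambda\qquad(P\in\cP_\lambda,\ \lambda\leqslant1).
\end{equation}

We now remove the nonresonant interactions. Among the triples in Lemma \ref{Ldec} with $N\leqslant1$, let $\mathcal N$ be the set of the nonresonant ones and $\mathcal T$ the set of the others. Define
\[
\phi_P:=Pf-\sum_{\tau\in\mathcal N}B_{M_\tau/(i\Omega)}(Qg,Q'f).
\]
The Fourier support of $\phi_P$ lies in $D_P$, and $\phi_P=Pf$ if $\lambda>1$.

\begin{lemm}\label{Lnf}
For $P\in\cP_\lambda$, we have
\begin{gather}
\|\phi_P-Pf\|_\lambda\lesssim\delta\min\{h_\lambda,1\}b_\lambda,\label{close}\\
\big\|\overline{\phi_P}\,(\cL_\lambda+\Lambda^\alpha)\phi_P\big\|_{L^1L^1}\lesssim\delta\Gamma b_\lambda^2.\label{source}
\end{gather}
Moreover, replacing one or both of $Pf$, $Qf'$ by the corresponding functions $\phi_P$, $\phi_Q$ changes the left hand side of \eqref{Gam} by at most $Cb_\mu b'_\lambda$.
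\end{lemm}
\begin{proof}
For $\tau\in\mathcal N$, $\widetilde M:=M_\tau/(i\Omega)$ is again a symbol of size $m_\tau$. Thus \eqref{close} follows from \eqref{basic} and \eqref{sum}. It implies
\[
\|\phi_P\|_\lambda\lesssim b_\lambda,\qquad\|\phi_P-Pf\|_{L^2L^2}\lesssim\delta b_\lambda,
\]
and the last assertion follows from \eqref{triv}.

For $\tau\in\mathcal N$, the definition of $\Omega$ gives $\cL_\lambda B_{\widetilde M}(Qg,Q'f)=F_\tau+G_\tau$. Here $G_\tau$ is the sum of
\[
B_{\widetilde M}(\cL_\mu Qg,Q'f)+B_{\widetilde M}(Qg,\cL_\nu Q'f)
\]
and the commutator in Lemma \ref{Lbil} (2), for which $d\lesssim\delta h_N$ by \eqref{U}. By \eqref{crude} and \eqref{basic}, we have $\|G_\tau\|_N\lesssim h_N^2\gamma_\tau$, so that $\|G_\tau\|_{L^2L^2}\lesssim h_N\gamma_\tau$. For the triples with $N>1$, \eqref{basic} directly gives $\|F_\tau\|_{L^2L^2}\lesssim h_N\gamma_\tau$. Also $\|\Lambda^\alpha(\phi_P-Pf)\|_{L^2L^2}\lesssim\delta h_\lambda b_\lambda$ by \eqref{close}. Summing by \eqref{sum}, we find
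\[
(\cL_\lambda+\Lambda^\alpha)\phi_P=\sum_{\tau\in\mathcal T}F_\tau+G,\qquad\|G\|_{L^2L^2}\lesssim\delta h_\lambda b_\lambda.
\]
Since $\|\phi_P\|_{L^2L^2}\lesssim b_\lambda/h_\lambda$, the contribution of $G$ to \eqref{source} is at most $C\delta b_\lambda^2$.

For $\tau\in\mathcal T$, Lemma \ref{Lbil} (1) gives
\[
\|\phi_PF_\tau\|_{L^1L^1}\lesssim m_\tau\int_0^T\!\!\int(k_\lambda*|\phi_P|)(k_\mu*|Qg|)(k_\nu*|Q'f|)\,dx\,dt.
\]
By (G1), two of the three patches are transversal, and one of these two has frequency $n$. We estimate the product of the corresponding factors in $L^2L^2$ by \eqref{prod} and \eqref{Gam}. The remaining factor has frequency comparable to $N$, and we estimate it in $L^2L^2$. Thus
\[
\|\phi_PF_\tau\|_{L^1L^1}\lesssim m_\tau\,n\,\Gamma\,b_\lambda b^*_\mu b_\nu\,h_N^{-1}\lesssim\Gamma b_\lambda\gamma_\tau,
\]
and \eqref{sum} completes the proof.
\end{proof}

The above bounds also show that $\cL_\lambda\phi_P\in L^2L^2$. Since $U_\lambda$ is bounded and $\phi_P$ has compact Fourier support, we have $\phi_P\in H^1(0,T;L^2)$. This justifies the differentiations in time below.

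The next lemma provides coordinates in which the advection by the patches in $\cH_\nu$ disappears to leading order.

\begin{lemm}\label{Lcoord}
For each $\lambda\leqslant1$ there exist a real vector field $X_\lambda(t,x)$ and a function $H_\lambda(t,x)\geqslant0$ with the following properties. Put
\[
\Phi_\lambda:=x-X_\lambda,\qquad V_\lambda:=(\partial_t+U_\lambda\cdot\nabla)\Phi_\lambda.
\]
Then, for $\mu\leqslant\lambda\leqslant1$ and $P\in\cP_\lambda$,
\begin{gather}
\|\nabla X_\lambda\|_{L^\infty}\lesssim\delta,\qquad|X_\mu(x)-X_\lambda(y)|\lesssim\delta(|x-y|+\mu^{-1}),\label{X}\\
|V_\mu(x)-V_\lambda(y)|\lesssim(|x-y|+\mu^{-1})\big(H_\mu(x)+H_\lambda(y)\big),\label{V}\\
\int_0^T\!\!\int H_\lambda|\phi_P|^2\,dx\,dt\lesssim\delta\Gamma b_\lambda^2.\label{H}
\end{gather}
\end{lemm}
\begin{proof}
Let $Q\in\cH_\nu$ with $\nu\leqslant1$. By (G2), $-\cR_1^{-1}Qu=K_Q*Qg$, where the matrix valued kernel $K_Q$ has Fourier support in $D_Q$ and satisfies
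\[
|K_Q(y)|+|y||\nabla K_Q(y)|\lesssim\nu^{-1}k_\nu(y).
\]
Define
\[
Y_\nu:=\re\sum_{Q\in\cH_\nu}K_Q*Qg,\qquad X_\lambda:=\sum_{\nu\leqslant\ep\lambda}Y_\nu.
\]
Since $\theta$ and $\partial_t\theta$ are bounded in $L^2$, the series over low frequencies in this proof converge uniformly. We have $\|Y_\nu\|_{L^\infty}\lesssim b_\nu^*\lesssim\delta h_\nu/\nu$, so that \eqref{X} follows from Lemma \ref{Lsum}.

Next, $(\partial_t+U_\nu\cdot\nabla)(K_Q*Qg)=Qu+e_Q$, where
\[
e_Q:=\cL_\nu(K_Q*Qg)=K_Q*\cL_\nu Qg+[U_\nu\cdot\nabla,K_Q*]Qg.
\]
The commutator has the kernel $(U_\nu(x)-U_\nu(y))\cdot\nabla K_Q(x-y)$. Hence \eqref{U} and \eqref{crude} give $\|e_Q\|_{L^\infty}\lesssim h_\nu b^*_\nu\lesssim\delta h_\nu^2/\nu$. As $u$ is real, we obtain
\[
V_\lambda=\re\sum_{\nu\leqslant\ep\lambda}\ \sum_{Q\in\cP_\nu\setminus\cH_\nu}Qu-\sum_{\nu\leqslant\ep\lambda}z_\nu,
\]
where
\[
z_\nu:=\re\sum_{Q\in\cH_\nu}e_Q+\sum_{\substack{\max\{\nu_1,\nu_2\}=\nu\\ \nu_1>\ep\nu_2}}\Delta_{\nu_1}u\cdot\nabla Y_{\nu_2}.
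\]
The last sum accounts for the terms $(U_\lambda-U_{\nu_2})\cdot\nabla Y_{\nu_2}$. In it we have $\nu_1\sim\nu$, and each term is bounded by $C\delta^2h_{\nu_1}h_{\nu_2}/\nu_1$. Therefore $\|z_\nu\|_{L^\infty}\lesssim\delta h_\nu^2/\nu$. By Lemma \ref{Lsum}, the contribution of the $z_\nu$ to the left hand side of \eqref{V} is at most $C\delta h_\lambda^2(|x-y|+\mu^{-1})$.

For $Q\in\cP_\nu$, put $G_Q:=k_\nu*|Qg|$. Then $\nu|Qu|+|\nabla Qu|\lesssim G_Q$, and $G_Q(x')\sim G_Q(x)$ for $|x-x'|\leqslant\nu^{-1}$. Treating the cases $|x-y|\leqslant\nu^{-1}$ and $|x-y|>\nu^{-1}$ separately, we get
\[
|Qu(x)-Qu(y)|\lesssim|x-y|\big(G_Q(x)+G_Q(y)\big).
\]
We use this for $\nu\leqslant\ep\mu$, and we use $|Qu(y)|\lesssim\mu^{-1}G_Q(y)$ for $\ep\mu<\nu\leqslant\ep\lambda$. This proves \eqref{V} with
\[
H_\lambda:=\delta h_\lambda^2+\sum_{\nu\leqslant\ep\lambda}\ \sum_{Q\in\cP_\nu\setminus\cH_\nu}G_Q.
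\]
By (G2), every $Q$ in this sum is transversal to $P$. Hence \eqref{prod}, \eqref{Gam} and Lemma \ref{Lnf} give
\[
\|G_Q\phi_P\|_{L^2L^2}\lesssim\nu\Gamma b^*_\nu b_\lambda\lesssim\delta\Gamma h_\nu b_\lambda.
\]
Since $\|\phi_P\|_{L^2L^2}\lesssim b_\lambda/h_\lambda$ and $\sum_{\nu\leqslant\lambda}h_\nu\lesssim h_\lambda$, we obtain \eqref{H}.
\end{proof}

\begin{lemm}\label{Lmor}
If $\delta$ is sufficiently small, then $\Gamma\lesssim1$.
\end{lemm}
\begin{proof}
Let $P\in\cP_\mu$ and $Q\in\cP_\lambda$ be transversal, with $\mu\leqslant\lambda\leqslant1$. Let $\phi=\phi_P$ and $\psi=\phi_Q$ be built from $(f,b)$ and $(f',b')$, respectively. Take $a$ and $W$ from Lemma \ref{Lweight} with $e=(v_P-v_Q)/|v_P-v_Q|$, and put
\begin{gather*}
Z:=\ep\mu\big(\Phi_\mu(t,x)-\Phi_\lambda(t,y)\big),\\
J(t):=\iint a(Z)|\phi(t,x)|^2|\psi(t,y)|^2\,dx\,dy.
\end{gather*}
Then $|J|\lesssim(b_\mu b'_\lambda)^2$. By \eqref{X}, for small $\delta$ we have
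\begin{equation}\label{Z}
\|\nabla X_\mu\|_{L^\infty}+\|\nabla X_\lambda\|_{L^\infty}\leqslant\ep,\qquad\jb Z\sim\jb{\mu(x-y)}.
\end{equation}
Below, $\phi$ is evaluated at $x$ and $\psi$ at $y$. Since $U_\mu$ and $U_\lambda$ are real and divergence-free, $dJ/dt=J_1+J_2+J_3$, where
\begin{align*}
J_1&:=-2\re\iint a(Z)\left(\overline\phi\,\cR_1\phi\,|\psi|^2+|\phi|^2\,\overline\psi\,\cR_1\psi\right)dx\,dy,\\
J_2&:=\ep\mu\iint\nabla a(Z)\cdot\big(V_\mu(x)-V_\lambda(y)\big)|\phi|^2|\psi|^2\,dx\,dy,\\
J_3&:=2\re\iint a(Z)\left(\overline\phi\,\cL_\mu\phi\,|\psi|^2+|\phi|^2\,\overline\psi\,\cL_\lambda\psi\right)dx\,dy.
\end{align*}

By \eqref{Z}, $Z$ is Lipschitz continuous in $x$ and in $y$ with constant $2\ep\mu$. Hence, by Lemma \ref{Lweight}, Lemma \ref{Lflux} applies to $w=a(Z)$ in each of the two variables, with $\widetilde W=C\ep\mu W(Z)$. Moreover, since $|v_P|,|v_Q|\leqslant2/\mu$,
\[
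(v_P\cdot\nabla_x+v_Q\cdot\nabla_y)\big[a(Z)\big]\geqslant\ep\mu\left(|v_P-v_Q|-\frac{C\ep}{\mu}\right)W(Z).
\]
It follows that
\[
J_1\geqslant\ep(c_1-C\ep)\iint W(Z)|\phi|^2|\psi|^2\,dx\,dy.
\]
All the constants $C$ in this paragraph are absolute. We now fix $\ep$ so that $C\ep\leqslant c_1/2$ in the last inequality and (G1), (G2) hold. The lower bound for $W$ and \eqref{Z} then give
\[
\int_0^TJ_1\,dt\gtrsim\cI_\mu(\phi,\psi)^2.
\]

Since $\mu|\nabla a(Z)|(|x-y|+\mu^{-1})\lesssim1$, the estimates \eqref{V} and \eqref{H} give
\[
\int_0^T|J_2|\,dt\lesssim\delta\Gamma(b_\mu b'_\lambda)^2.
\]
From \eqref{source}, the bound $\|\overline\phi\Lambda^\alpha\phi\|_{L^1L^1}\lesssim b_\mu^2$, and their counterparts for $\psi$, we get
\[
\int_0^T|J_3|\,dt\lesssim(1+\delta\Gamma)(b_\mu b'_\lambda)^2.
\]
Integrating $dJ/dt$ over $[0,T]$, we conclude that $\cI_\mu(\phi,\psi)^2\lesssim(1+\delta\Gamma)(b_\mu b'_\lambda)^2$. By the last assertion of Lemma \ref{Lnf}, the same bound holds for $\cI_\mu(Pf,Qf')^2$. Thus $\Gamma^2\lesssim1+\delta\Gamma$, and the lemma follows since $\Gamma$ is finite.
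\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Let $P\in\cP_\lambda$ with $\lambda$ arbitrary. Since $U_\lambda\cdot\nabla$ and $\cR_1$ are skew-adjoint,
\[
\frac12\frac d{dt}\|\phi_P\|_{L^2}^2+\|\Lambda^{\alpha/2}\phi_P\|_{L^2}^2=\re\int\overline{\phi_P}\,(\cL_\lambda+\Lambda^\alpha)\phi_P\,dx.
\]
By \eqref{close} and the assumption on the data, $\|\phi_P(0)\|_{L^2}\lesssim\delta b_\lambda$. Hence \eqref{source} and Lemma \ref{Lmor} give $\|\phi_P\|_\lambda^2\lesssim\delta b_\lambda^2$. Using \eqref{close} again and summing over $P\in\cP_\lambda$, we obtain $\|\Delta_\lambda f\|_\lambda\leqslant C\delta^{1/2}b_\lambda$ for every $(f,b)\in\mathscr A$. For small $\delta$, this improves \eqref{boot} by the factor $1/2$.
\end{proof}

\section{Proof of Theorem \ref{T1}}
We use the following standard consequences of the energy method, which is not affected by the dissipative term or by the skew-adjoint term $A\cR_1\theta$. Data in $H^\infty$ give a unique local solution in $C([0,T];H^\infty)$, and it extends as long as its $H^3$ norm is bounded. If it exists on $[0,T]$, then so do the solutions with data $\theta_0+rf_0$, for $f_0\in H^\infty$ and small $|r|$. They are continuously differentiable in $r$ with values in $C([0,T];H^k)$ for every $k$, and the derivative solves the linearized equation.

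\begin{proof}[Proof of Theorem \ref{T1}]
Put $\ell:=(|A|/\kappa)^{1/\alpha}$ and write
\begin{equation}\label{scale}
\theta(t,x)=|A|\ell^{-1}\Theta\big(|A|t,(\operatorname{sgn}A)\ell x\big).
\end{equation}
Then $\Theta$ solves \eqref{eq} with $\kappa=A=1$. The condition \eqref{dyad} and the estimates \eqref{lip} are preserved up to constant factors independent of $\kappa$ and $A$. We may thus assume $\kappa=A=1$. If $c_0\leqslant\delta^2/2$, then \eqref{dyad} implies $\|\Delta_\lambda\nabla\theta_0\|_{L^2}\leqslant\delta b^*_\lambda$.

Suppose first that $\theta_0\in H^\infty$. For a smooth solution $f$ of \eqref{lin} with $f(0)\neq0$, we apply Proposition \ref{P} with the envelope
\[
b_\lambda:=\delta^{-1}\sum_\mu\min\{\lambda/\mu,\mu/\lambda\}^\beta\|\Delta_\mu f(0)\|_{L^2}.
\]
By Young's inequality for sequences, we obtain
\begin{equation}\label{fest}
\|f\|_{E^\sigma}\leqslant C\|f(0)\|_{\dot H^\sigma}\qquad(|\sigma|<\beta),
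\end{equation}
where the norm is taken over any compact interval of existence $[0,T]$, and $C$ is independent of $T$. The choice $f=\partial_j\theta$ gives the first estimate in \eqref{lip}. With $\sigma=1-\alpha$, it bounds $\int_0^T\|\theta\|^2_{\dot H^{2-\alpha/2}}dt$ uniformly in $T$.

Let $p=4/\alpha$ and $q=4/(2-\alpha)$. Then $1/p+1/q=1/2$, $\dot H^{1-\alpha/2}\hookrightarrow L^p$ and $\dot H^{\alpha/2}\hookrightarrow L^q$. The Leibniz rule, the $L^r$ boundedness of $\cR^\perp$ and the inequality $\|\nabla^2\theta\|_{L^4}^2\leqslant C\|\nabla\theta\|_{L^p}\|\nabla^3\theta\|_{L^q}$ give
\[
\frac12\frac d{dt}\|\theta\|_{\dot H^3}^2+\|\theta\|^2_{\dot H^{3+\alpha/2}}\leqslant C\|\theta\|_{\dot H^{2-\alpha/2}}\|\theta\|_{\dot H^{3+\alpha/2}}\|\theta\|_{\dot H^3}.
\]
By Gronwall's inequality and $\|\theta(t)\|_{L^2}\leqslant\|\theta_0\|_{L^2}$, the $H^3$ norm stays bounded. Hence $\theta$ is global.

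Let $\widetilde\theta_0\in H^\infty$ also satisfy \eqref{dyad}. This condition is convex, so that the solutions $\theta^r$ with data $(1-r)\theta_0+r\widetilde\theta_0$ $(0\leqslant r\leqslant1)$ are global. We apply \eqref{fest} to $f=\partial_r\theta^r$ and integrate in $r$. This gives the second estimate in \eqref{lip}.

For general $\theta_0\in H^{2-\alpha}$, the truncations $1_{\{|D|\leqslant k\}}\theta_0$ belong to $H^\infty$ and satisfy \eqref{dyad}. By \eqref{lip} with $\sigma=0$, the corresponding solutions converge in $L^\infty(0,\infty;L^2)$ as $k\to\infty$. The limit $\theta\in C([0,\infty);L^2)$ solves \eqref{eq}, and both estimates in \eqref{lip} pass to the limit by Fatou's lemma. Each $\Delta_\lambda\theta$ is continuous in time with values in $L^2$. Hence the finiteness of $\|\theta\|_{E^s}$ implies $\theta\in C([0,\infty);\dot H^s)$. With $s=2-\alpha$, we obtain \eqref{class}.

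To prove uniqueness, let $\theta$ and $\widetilde\theta$ be solutions in the class \eqref{class} with the same data, and put $f=\theta-\widetilde\theta$. Since $u\in L^\infty_{\rm loc}L^q$ and $\nabla\theta\in L^2L^p$, and likewise for $\widetilde\theta$, we have $\partial_tf\in L^2_{\rm loc}L^2$. Therefore
\begin{align*}
\frac12\frac d{dt}\|f\|_{L^2}^2+\|f\|^2_{\dot H^{\alpha/2}}&\leqslant\|\cR^\perp f\|_{L^q}\|\nabla\widetilde\theta\|_{L^p}\|f\|_{L^2}\\
&\leqslant\|f\|^2_{\dot H^{\alpha/2}}+C\|\widetilde\theta\|^2_{\dot H^{2-\alpha/2}}\|f\|_{L^2}^2,
\end{align*}
and Gronwall's inequality gives $f=0$.

Finally, we return to general $\kappa$ and $A$. Let $2-\alpha\leqslant s\leqslant2-\alpha/2$, so that $\gamma:=(2-s)/\alpha\in[1/2,1]$. Then \eqref{inv} implies
\[
\lambda^2\|\Delta_\lambda\theta_0\|_{L^2}\leqslant Cc\,(\kappa\lambda^\alpha)^\gamma|A|^{1-\gamma}\leqslant Cc\sqrt{\kappa\lambda^\alpha(|A|+\kappa\lambda^\alpha)},
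\]
which is \eqref{dyad} for small $c$. Since $0\leqslant s-1<\beta$, we also have $\|\theta\|_{E^s}<\infty$, and hence $\theta\in C([0,\infty);H^s)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
In case (1), \eqref{dyad} holds for $\lambda>R$ by assumption. For $\lambda\leqslant R$, it follows from
\[
\lambda^2\|\Delta_\lambda\theta_0\|_{L^2}\leqslant C\lambda^{\alpha/2}R^{\alpha/2}\|\theta_0\|_{\dot H^{2-\alpha}}\leqslant c_0\sqrt{\kappa\lambda^\alpha|A|}.
\]
Case (2) is \eqref{inv} with $s=2-\alpha/2$.
\end{proof}

\section{Proof of Theorem \ref{T2}}
The example consists of a wave packet of unit frequency and a perturbation of very low frequency. The perturbation is almost a steady shear flow, and it displaces the packet during the whole dissipative time.

\begin{proof}[Proof of Theorem \ref{T2}]
The statement is invariant under \eqref{scale}. It therefore suffices to find the example for $A=1$ and one value of $\kappa$, which we take small. In this proof, all constants are independent of $\kappa$, and $o(1)$ refers to $\kappa\to0$. Choose $q$ with
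\[
\frac{2-s}\alpha<q<2\sigma-\frac32,
\]
so that $0<q<1/2$, and put $T:=\kappa^{-1}$, $\mu:=\kappa^2$ and $\rho:=\kappa^q$. Let $\chi\in\mathscr S(\R^2)$ be real, with $\chi(0)>0$ and $\widehat\chi\geqslant0$ supported in the unit ball. Define
\[
\theta_0(x):=\rho\mu\,\chi(\mu x)\cos x_1,\qquad f_0(x):=\chi(\kappa\mu x_1,\mu x_2)\cos(3\mu x_2).
\]
Both functions have nonnegative Fourier transforms, and
\begin{gather*}
\|\theta_0\|_{H^4}\lesssim\rho,\qquad\|\widehat{\theta_0}\|_{L^1}\lesssim\rho\mu,\\
\|\widehat{f_0}\|_{L^1}\lesssim1,\qquad\|f_0\|_{\dot H^\sigma}\lesssim\kappa^{-1/2}\mu^{\sigma-1}.
\end{gather*}
Since $\rho=o(\kappa^{(2-s)/\alpha})$, the datum $\theta_0$ satisfies \eqref{inv} with strict inequality for small $\kappa$.

Let $S(t):=e^{-t\Psi(D)}$ with $\Psi(\xi):=\kappa|\xi|^\alpha+i\omega(\xi)$, and put $\theta^L:=S(t)\theta_0$ and $w:=\theta-\theta^L$. Then
\[
\partial_tw+\Psi(D)w+u\cdot\nabla w+\cR^\perp w\cdot\nabla\theta^L=-\cR^\perp\theta^L\cdot\nabla\theta^L,\qquad w(0)=0.
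\]
The functions $\theta^L$ and $\cR^\perp\theta^L$ are $O(\rho\mu)$ in $W^{4,\infty}$. Hence
\[
\frac d{dt}\|w\|_{H^3}\lesssim(\rho\mu+\|w\|_{H^3})\|w\|_{H^3}+\rho^2\mu.
\]
As $T\rho^2\mu=\rho^2\kappa$ and $T(\rho\mu+\rho^2\kappa)=o(1)$, a continuity argument shows that $\theta$ exists on $[0,T]$ and satisfies there
\begin{equation}\label{back}
\|w\|_{H^3}+\|u\|_{L^\infty}+\|\nabla\theta\|_{L^\infty}\lesssim\rho^2\kappa,\qquad\|u\|_{L^2}\lesssim\rho.
\end{equation}

Let $f$ solve the equation linearized around $\theta$, with $f(0)=f_0$. We write $f=f^L+f^1+f^2$, where
\[
f^L:=S(t)f_0,\qquad f^1:=-\int_0^tS(t-t')\big(\cR^\perp f^L\cdot\nabla\theta^L\big)(t')\,dt'.
\]
We have $\|\cR^\perp f^L\|_{L^\infty}\lesssim1$, $\|\nabla f^L\|_{L^\infty}\lesssim\mu$ and $\|f^1\|_{H^1}\lesssim T\rho$. The remainder $f^2$ solves the linearized equation with zero data and the source
\[
-u\cdot\nabla f^L-\cR^\perp f^L\cdot\nabla w-u\cdot\nabla f^1-\cR^\perp f^1\cdot\nabla\theta.
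\]
By \eqref{back}, the $L^2$ norm of the source is at most $C(\rho\mu+\rho^2\kappa+\rho^3)\lesssim\rho^3$. Since $T\|\nabla\theta\|_{L^\infty}=o(1)$, the energy estimate gives
\begin{equation}\label{rem}
\|f^2(T)\|_{L^2}\lesssim T\rho^3.
\end{equation}

It remains to bound $f^1$ from below. With $\zeta=\xi-\eta$ and $\eta^\perp=(-\eta_2,\eta_1)$,
\[
\widehat{f^1}(T,\xi)=\frac{e^{-T\Psi(\xi)}}{(2\pi)^2}\int_0^T\!\!\int e^{t(\Psi(\xi)-\Psi(\eta)-\Psi(\zeta))}\,\frac{\eta^\perp\cdot\zeta}{|\eta|}\,\widehat{f_0}(\eta)\widehat{\theta_0}(\zeta)\,d\eta\,dt.
\]
On the support of the integrand, we have $|\eta_1|\leqslant\kappa\mu$ and $2\mu\leqslant|\eta_2|\leqslant4\mu$, and $\zeta$ is within distance $\mu$ of $(\pm1,0)$. Therefore
\begin{gather*}
\frac{\eta^\perp\cdot\zeta}{|\eta|}=-\operatorname{sgn}(\xi_1\xi_2)+o(1),\qquad T|\omega(\eta)|\leqslant\frac12,\\
T|\Psi(\xi)-\Psi(\zeta)|+T\kappa|\eta|^\alpha=o(1).
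\end{gather*}
Thus the exponential in the integrand has real part at least $1/2$, and $|e^{-T\Psi(\xi)}|\geqslant e^{-2}$. It follows that $|\widehat{f^1}(T)|\gtrsim T\,\widehat{f_0}*\widehat{\theta_0}$, and so
\[
\|f^1(T)\|_{L^2}\gtrsim T\|f_0\theta_0\|_{L^2}\gtrsim T\rho.
\]
The last inequality holds because
\[
\rho^{-2}\|f_0\theta_0\|_{L^2}^2\to\frac12\int\chi(0,y_2)^2\chi(y)^2\cos^2(3y_2)\,dy>0.
\]
The Fourier support of $f^1$ lies in $\{|\xi|\geqslant1/2\}$, where $\widehat{f^L}$ vanishes. Together with \eqref{rem}, this yields $\|f(T)\|_{\dot H^\sigma}\gtrsim T\rho$. Consequently,
\[
\frac{\|f(T)\|_{\dot H^\sigma}}{\|f_0\|_{\dot H^\sigma}}\gtrsim T\rho\,\kappa^{1/2}\mu^{1-\sigma}=\kappa^{q+\frac32-2\sigma}\to\infty.
\]
Fix $\kappa$ so small that this ratio exceeds $2L$, and put $\widetilde\theta_0:=\theta_0+rf_0$. For small $r>0$, this datum satisfies \eqref{inv} and its solution exists on $[0,T]$. Since $(\widetilde\theta(T)-\theta(T))/r\to f(T)$ in $H^1$ as $r\to0$, the theorem follows.
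\end{proof}

\begin{thebibliography}{99}
\bibitem{CMX} M. Cannone, C. Miao and L. Xue, \emph{Global regularity for the supercritical dissipative quasi-geostrophic equation with large dispersive forcing}, Proc. Lond. Math. Soc. (3) \textbf{106} (2013), 650--674.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.
\bibitem{EW} T. M. Elgindi and K. Widmayer, \emph{Sharp decay estimates for an anisotropic linear semigroup and applications to the surface quasi-geostrophic and inviscid Boussinesq systems}, SIAM J. Math. Anal. \textbf{47} (2015), 4672--4684.
\bibitem{FT} Y. Fu and D. Tataru, \emph{Null structures and degenerate dispersion relations in two space dimensions}, arXiv:1801.00099.
\bibitem{Fujii} M. Fujii, \emph{Global solutions to the dissipative quasi-geostrophic equation with dispersive forcing}, J. Math. Soc. Japan \textbf{75} (2023), 51--71. Statements are quoted from arXiv:1908.11524.
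\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions}, arXiv:2404.09970.
\bibitem{JK} C. Jurja and H. Ko, \emph{The effect of linear stratification on the stability of a rest state in the 2D inviscid Boussinesq system}, arXiv:2508.04514.
\bibitem{JW} C. Jurja and K. Widmayer, \emph{Long-time stability of a stably stratified rest state in the inviscid 2D Boussinesq equation}, arXiv:2408.15154.
\bibitem{KN} A. Kiselev and F. Nazarov, \emph{Global regularity for the critical dispersive dissipative surface quasi-geostrophic equation}, Nonlinearity \textbf{23} (2010), 549--554.
\bibitem{Miura} H. Miura, \emph{Dissipative quasi-geostrophic equation for large initial data in the critical Sobolev space}, Comm. Math. Phys. \textbf{267} (2006), 141--157.
\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 261--290.
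\bibitem{Shatah} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.
\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps II. Small energy in two dimensions}, Comm. Math. Phys. \textbf{224} (2001), 443--544.
\bibitem{WC} R. Wan and J. Chen, \emph{Global well-posedness of smooth solution to the supercritical SQG equation with large dispersive forcing and small viscosity}, Nonlinear Anal. \textbf{164} (2017), 54--66.
\end{thebibliography}
\end{document}
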